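\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defined}{\triangleq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}_u}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\Op}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\conp}{\overset{\mathbb{P}}{\to}}
\newcommand{\cond}{\overset{\mathcal{L}}{\to}}
\newcommand{\few}{F_{\mathrm{EW}}}
\newcommand{\bew}{\hat\beta_{\mathrm{EW}}}
\newcommand{\bewQ}{\hat\beta_{\mathrm{EW},Q}}
\newcommand{\snuQ}{\hat\sigma_{\nu,Q}^2}
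\newcommand{\sepQ}{\hat\sigma_{\epsilon,Q}^2}
\newcommand{\etaew}{\hat\eta_{\mathrm{EW}}}
\newcommand{\etaor}{\hat\eta_{\mathrm{oracle}}}

\begin{document}
\title{Short Proofs for the Random Effect in\\ High-Dimensional Mixed Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Law and Ritov (2019) used exponential weighting to build an $F$-test, a confidence interval, and an empirical Bayes estimator for Gaussian mixed models with an arbitrary high-dimensional fixed effects design. We derive the theory of all three from one elementary inequality, valid at every temperature, which compares a quadratic form in the residuals with the same form in the noise. Their two theorems on the $F$-test and their prediction lemma follow in full, under weaker hypotheses. Their other two theorems are false as printed. We give a counterexample, and we prove both under a repaired eigenvalue condition that is sharp up to a logarithm.
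\end{abstract}

\section{Introduction}

Inference on variance components is classical when the fixed effects can be projected away. With more covariates than observations they have to be estimated, and one must then show that the residuals can stand in for the noise. \citet{lr2019}, hereafter LR, study this question in the model
\begin{align}\label{model}
Y=\mu+\xi,\qquad \mu=X\beta+\Delta,\qquad \xi=Z\nu+W\gamma+\epsilon .
\end{align}
The matrix $X\in\R^{n\times p}$, with $p>n$, is arbitrary, $\beta$ is sparse, and $\Delta$ is an approximation error. The random effect of interest is $\nu\in\R^v$, and $\gamma\in\R^r$ is a nuisance. Related work on such models includes \citet{schelldorfer2011} on penalized estimation and \citet{bradic2017} and \citet{li2019} on inference.

LR estimate $\mu$ by an exponentially weighted average of least-squares fits. Risk bounds for such averages were obtained from Stein's identity by \citet{leung2006} and, for correlated noise with weights that involve its covariance, by \citet{salmon2012}. \citet{arias2014} and \citet{dai2014} give bounds in probability, and \citet{dalalyan2023} gives a short coupling proof for nonrandom candidates. LR prove their own bound for correlated noise. They separate good models from bad ones, control each bad weight by H\"older's inequality and three Laplace transforms, and finish with a truncation and the Hanson--Wright inequality. \citet{lr2021} have a sub-Gaussian version, again above a threshold temperature, and also treat the unweighted residual sum of squares.

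The purpose of this paper is to give a short, self-contained treatment of the three problems in LR:
\begin{enumerate}
\item The $F$-test. We prove their Theorems 1 and 2 and their Lemma 3 in full. We also remove the lower bound on the temperature and obtain power against every local alternative, not only large ones.
\item The confidence interval. We prove their Theorem 4 in a corrected form.
\item The empirical Bayes estimator. We prove their Theorem 8 in a corrected form.
\end{enumerate}
Proposition \ref{propcounter} shows that the last two theorems cannot be proved as printed. All our comments concern the 2019 preprint. We have not compared the statements or proofs of the later journal version \citep{lr2023}.

The simplification comes from aiming at a different quantity. The applications have no use for the leading constant of a risk bound. What they need is control of the cross term $\xi^\T H(\hat\mu-\mu)$ for various matrices $H$. We bound this term once, for arbitrary weights. The case $H=I$ then gives the risk bound, and the general case removes the fixed effects from every statistic. No individual weight is estimated, and no tail inequality, Stein identity, or earlier oracle inequality is used.

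The two devices in the argument are not new. Adjoining $\mu$ to each model in order to bound a cross term is the textbook analysis of model selection \citep[Chapter 2]{giraud2021}, in the tradition of \citet{birge2001}. That exponential weights nearly minimize the average residual sum of squares is used by \citet{leung2006} and in much later work; \citet{grappin2018} likewise treat the temperature as an additive cost. Our contribution is to combine the two in Lemma \ref{lemmaresidual} and to show that this suffices for all three problems.

\subsection{Organization of the Paper}
Sections \ref{sectiontest}, \ref{sectionci}, and \ref{sectioneb} give the model, estimator, assumptions, and results for the three problems in turn. Section \ref{sectiondiscussion} discusses the counterexample. Every proof is in Section \ref{sectionproofs}, and Section \ref{sectionproofstest} alone contains the complete theory of the $F$-test.

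\subsection{Notation}\label{sectionnotation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\Phi$ for the standard normal distribution function, and $z_\delta$ for its upper $\delta$ quantile. Limits are taken as $n\to\infty$. The variances $\sigma_\nu^2,\sigma_\gamma^2,\sigma_\epsilon^2$ are fixed, while the designs, means, and tuning parameters may depend on $n$. The designs and $\mu$ are nonrandom; if they are random and independent of $(\nu,\gamma,\epsilon)$, condition on them.

Choose an integer $1\le u\le p$ such that $\beta$ has at most $u$ nonzero entries. Let $\M$ be the family of $u$-element subsets of $\{1,\dots,p\}$. For $m\in\M$, let $P_m$ project onto the span of the columns $X_m$, and let $\hat\beta_m$ be a least-squares coefficient vector supported on $m$. At temperature $\alpha>0$, put
\begin{align}\label{weights}
w_m\defined\frac{\exp(-\|Y-P_mY\|^2/\alpha)}{\sum_{l\in\M}\exp(-\|Y-P_lY\|^2/\alpha)},\qquad
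\bew\defined\sum_{m\in\M}w_m\hat\beta_m,\qquad \hat\mu\defined X\bew .
\end{align}
All sparsity conditions are expressed through
\begin{align*}
\rho\defined\|\Delta\|^2+(1+\alpha)\,u\log p .
\end{align*}
We may assume $p\ge3$, so that $\rho\ge1$.

\begin{remark}\label{remarkrho}
LR call $\mu$ weakly sparse at rate $k$ if $\|\Delta\|^2=o(k)$ for some $s$-sparse $\beta$, and they take $u\ge s$. Their theorems leave the rate implicit. Their proofs use the same $k$ for which $u\log p=o(k)$ is assumed, and treat $\alpha$ as a constant. Together these conditions give $\rho=o(k)$. Some such conventions are unavoidable, since no sparse fit removes an arbitrary $\Delta$ and the weights become uniform as $\alpha\to\infty$.
\end{remark}

\section{The High-Dimensional $F$-Test}\label{sectiontest}

\subsection{Model and Motivation}
In \eqref{model}, let $\nu\sim\N(0,\Psi)$ and $\epsilon\sim\N(0,\sigma_\epsilon^2I_n)$ be independent, with $\sigma_\epsilon^2>0$, and let $\gamma$ be arbitrary. Take $A\in\R^{n_a\times n}$ and $B\in\R^{n_b\times n}$ such that $Q\defined(A^\T,B^\T)^\T$ has orthonormal rows, $QW=0$, and $BZ=0$. Then
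\begin{align*}
A\xi\sim\N(0,AZ\Psi Z^\T A^\T+\sigma_\epsilon^2I_{n_a})\quad\text{and}\quad B\xi\sim\N(0,\sigma_\epsilon^2I_{n_b})
\end{align*}
are independent. If $\mu$ were known, one would test $\Psi=0$ with
\begin{align*}
F^\ast\defined\frac{\|A\xi\|^2/n_a}{\|B\xi\|^2/n_b}.
\end{align*}

\subsection{Estimator}
Let $\bewQ$ be the estimator \eqref{weights} computed from $(QY,QX)$, and let $\hat\xi_Q\defined Y-X\bewQ$. The statistic of LR is
\begin{align*}
\few\defined\frac{\|A\hat\xi_Q\|^2/n_a}{\|B\hat\xi_Q\|^2/n_b}.
\end{align*}
Their test $\phi_\delta$ rejects when $\few$ exceeds $F_{n_a,n_b,\delta}$, the upper $\delta$ quantile of the $F_{n_a,n_b}$ law.

\subsection{Assumptions}
By Remark \ref{remarkrho}, each of the following is implied by the assumption of LR with the same label.
\begin{itemize}
\item[(A1)] $\|QZ\Psi Z^\T Q^\T\|=\bigO(1)$.
\item[(A2)] $\rho=o(n_a\wedge n_b)$.
\item[(A2$^\ast$)] $\rho=o(\sqrt n)$ and $n_a\asymp n_b\asymp n$.
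\end{itemize}

\subsection{Main Results for $\few$}

\begin{theorem}\label{theoremnull}
Assume \textup{(A2)} and $\Psi=0$. Then $\few=F^\ast+\op(1)$, and $F^\ast\sim F_{n_a,n_b}$.
\end{theorem}

For the power, fix $h>0$ and consider
\begin{align}\label{local}
H_0:\ AZ\Psi Z^\T A^\T=0,\qquad H_1:\ \lambda_{\min}(AZ\Psi Z^\T A^\T)\ge h/\sqrt n .
\end{align}
Put $\tau\defined(2/n_a+2/n_b)^{1/2}$ and $\kappa\defined h/(\sigma_\epsilon^2\tau\sqrt n)$. Under (A2$^\ast$), $\tau\asymp n^{-1/2}$ and $\kappa\asymp1$.

\begin{theorem}\label{theorempower}
Assume \textup{(A1)} and \textup{(A2$^\ast$)}, and fix any $\delta\in(0,1)$ and $h>0$. In problem \eqref{local}, the type I error of $\phi_\delta$ tends to $\delta$, and its type II error is at most $\Phi(z_\delta-\kappa)+o(1)$. In particular, their sum is eventually bounded away from both zero and one.
\end{theorem}

Both theorems, and those of the next two sections, rest on the following lemma.

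\begin{lemma}\label{lemmaresidual}
Let $Y=\mu+\xi$ and $\mu=X\beta+\Delta$, in any dimension, where $\beta$ has at most $u$ nonzero entries and $\xi$ is centered Gaussian with covariance of norm at most $\lambda$, $\lambda>0$. Define $\hat\mu$ by \eqref{weights} with any $\alpha>0$, and put
\begin{align*}
L\defined u+\log|\M|,\qquad R\defined3\|\Delta\|^2+(3\alpha+32\lambda)L .
\end{align*}
Then $\E\|\hat\mu-\mu\|^2\le R$, and every nonrandom symmetric matrix $H$ satisfies
\begin{align}\label{quadratic}
\E\left|(Y-\hat\mu)^\T H(Y-\hat\mu)-\xi^\T H\xi\right|\le\|H\|\,R .
\end{align}
\end{lemma}

Since $L\le2u\log p$, we have $R=\bigO(\rho)$ whenever $\lambda=\bigO(1)$.

\begin{remark}
For bounded $\alpha$ and $\lambda$, the risk is $o(k)$ as soon as $\|\Delta\|^2+L=o(k)$. The cases $k=n$ and $k=\sqrt n$ are Lemma 3 of LR, without its conditions $\alpha>6\lambda$ and $\|X\beta\|^2=\bigO(n)$. (Their proof also uses $u=o(k)$, which follows from their hypothesis $\log|\M|=o(k)$ when $u\le p/2$.)
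\end{remark}

\begin{remark}
LR pass from the risk bound to $\few$ by the triangle inequality. Under (A2$^\ast$) this gives only $\few-F^\ast=\op(n^{-1/4})$, whereas the power calculation needs $\op(n^{-1/2})$. Inequality \eqref{quadratic} supplies the missing step.
\end{remark}

\section{Confidence Intervals for $\sigma_\nu^2$}\label{sectionci}

\subsection{Model and Motivation}
Now let $\Psi=\sigma_\nu^2I_v$, and write $AZZ^\T A^\T=VDV^\T$ with $V$ orthogonal and $D=\diag(d_1,\dots,d_{n_a})$ invertible. Put
\begin{align*}
t\defined\tr(D^{-1}),\qquad \hat d\defined n_a/t,\qquad a_j\defined\sigma_\nu^2+\sigma_\epsilon^2/d_j .
\end{align*}
Then $D^{-1/2}V^\T A\xi\sim\N(0,\diag(a))$. The mean of its squared norm is $\sum_ja_j=t(\hat d\sigma_\nu^2+\sigma_\epsilon^2)$, which leads to a moment estimator of $\hat d\sigma_\nu^2$.

\subsection{Estimator}
Substituting residuals for noise, LR define
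\begin{align}\label{variances}
\sepQ\defined\|B\hat\xi_Q\|^2/n_b,\qquad \snuQ\defined\|D^{-1/2}V^\T A\hat\xi_Q\|^2/t-\sepQ .
\end{align}

\subsection{Assumptions}
\begin{itemize}
\item[(B1)] $\|D^{-1}\|\,\rho=o(\sqrt n)$.
\item[(B2)] $\hat d\to\bar d$, $\ 2n\|a\|^2/t^2\to\sigma_a^2$, and $2\sigma_\epsilon^4n/n_b\to\sigma_b^2$, with all limits in $(0,\infty)$.
\end{itemize}

\begin{remark}
The assumptions printed in LR have $d_j$ in place of $1/d_j$ and omit the factor $2$ from $\sigma_a^2$; we follow their proof and their Proposition 5. Their (B1) then reads $\max_ja_j=o(\|a\|)$, which under (A2$^\ast$) and (B2) means $\|D^{-1}\|=o(\sqrt n)$. Our repair is the factor $\rho$. If the $d_j$ are bounded away from zero, our (B1) already follows from (A2$^\ast$).
\end{remark}

\subsection{Main Results for $\snuQ$}

\begin{theorem}\label{theoremci}
Under \textup{(A1)}, \textup{(A2$^\ast$)}, \textup{(B1)}, and \textup{(B2)},
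\begin{align*}
\sqrt n\,\big(\snuQ-\hat d\sigma_\nu^2\big)\cond\N(0,\sigma_a^2+\sigma_b^2).
\end{align*}
\end{theorem}

LR center at $\bar d\sigma_\nu^2$. By the theorem, this is valid exactly when $\sqrt n(\hat d-\bar d)\sigma_\nu^2\to0$. The interval uses the known quantity $\hat d$, so it needs no such rate.

\begin{proposition}\label{propscale}
Put $\hat a_j\defined\snuQ/\hat d+\sepQ/d_j$ and $\hat s^2\defined2n\|\hat a\|^2/t^2+2n(\sepQ)^2/n_b$. Under the assumptions of Theorem \ref{theoremci}, the two terms of $\hat s^2$ converge in probability to $\sigma_a^2$ and $\sigma_b^2$. Hence the interval with endpoints $(\snuQ\pm z_{\delta/2}\,\hat s/\sqrt n)/\hat d$ covers $\sigma_\nu^2$ with probability tending to $1-\delta$.
\end{proposition}

\section{Empirical Bayes Estimation}\label{sectioneb}

\subsection{Model and Motivation}
Suppose in addition that $\gamma\sim\N(0,\sigma_\gamma^2I_r)$ is independent of $(\nu,\epsilon)$ and that all three variances are positive. The target is $\eta\defined\mu+Z\nu$. The benchmark is its conditional mean given $Y$, namely $\etaor\defined\mu+K\xi$, where
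\begin{align*}
K\defined\sigma_\nu^2ZZ^\T\Sigma^{-1},\qquad \Sigma\defined\sigma_\nu^2ZZ^\T+\sigma_\gamma^2WW^\T+\sigma_\epsilon^2I_n .
\end{align*}
To estimate $\sigma_\gamma^2$, take $C\in\R^{n_c\times n}$ with orthonormal rows and $CZ=0$. Write $CWW^\T C^\T=\Gamma\Lambda\Gamma^\T$ with $\Gamma$ orthogonal and $\Lambda$ diagonal and invertible, and put $\hat\lambda\defined n_c/\tr(\Lambda^{-1})$.

\subsection{Estimator}
Here $\hat\mu$ is computed from the full data. Define $\hat\sigma_\epsilon^2$ and $\hat\sigma_\nu^2$ by \eqref{variances} with $Y-\hat\mu$ in place of $\hat\xi_Q$. Define $\hat\sigma_\gamma^2$ like $\hat\sigma_\nu^2$, with $(C,\Gamma,\Lambda)$ in place of $(A,V,D)$. Substituting $(\hat\sigma_\nu^2/\hat d,\ \hat\sigma_\gamma^2/\hat\lambda,\ \hat\sigma_\epsilon^2)$ for the three variances in $\Sigma$ and $K$ gives $\hat\Sigma$ and $\hat K$; set $\hat K=0$ if $\hat\Sigma$ is singular. The estimator of LR is
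\begin{align*}
\etaew\defined\hat\mu+\hat K(Y-\hat\mu).
\end{align*}

\subsection{Assumptions}
\begin{itemize}
\item[(C1)] $\hat d$ and $\hat\lambda$ have limits in $(0,\infty)$, $\ \|D^{-1}\|\,\rho=o(n_a)$, and $\|\Lambda^{-1}\|\,\rho=o(n_c)$.
\item[(C2)] $\rho=o(n_a\wedge n_b\wedge n_c)$.
\item[(C3)] $\|\Sigma\|=\bigO(1)$.
\end{itemize}

\begin{remark}
LR assume $\tr(D^{-2})=o(t^2)$, and likewise for $\Lambda$. Because $\|D^{-1}\|^2\le\tr(D^{-2})\le\|D^{-1}\|\,t$, this means $\|D^{-1}\|=o(n_a)$. Again the repair is the factor $\rho$, and it costs nothing if the eigenvalues of $D$ and $\Lambda$ are bounded away from zero.
\end{remark}

\subsection{Main Results for $\etaew$}

\begin{theorem}\label{theoremeb}
Under \textup{(C1)--(C3)}, $(\hat\sigma_\nu^2/\hat d,\ \hat\sigma_\gamma^2/\hat\lambda,\ \hat\sigma_\epsilon^2)\conp(\sigma_\nu^2,\sigma_\gamma^2,\sigma_\epsilon^2)$ and
\begin{align*}
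\frac1n\left(\|\etaew-\eta\|^2-\|\etaor-\eta\|^2\right)\conp0 .
\end{align*}
\end{theorem}

\section{Discussions}\label{sectiondiscussion}

The factor $\rho$ in (B1) and (C1) is not an artifact of the proof. The estimator \eqref{variances} gives large weight to directions in which $D$ is small, and an unrestricted design $X$ can absorb the noise in exactly those directions.

\begin{proposition}\label{propcounter}
Theorems 4 and 8 of LR fail as printed, even for $\mu=0$ and any constant $\alpha$.
\begin{itemize}
\item[(i)] There are designs satisfying the assumptions of their Theorem 4, with $\|D^{-1}\|\rho\asymp\sqrt n\log n$, for which $\sqrt n(\snuQ-\hat d\sigma_\nu^2)\cond\N(-3,30)$ and $\sqrt n(\snuQ-\bar d\sigma_\nu^2)\cond\N(-6,30)$.
\item[(ii)] There are designs satisfying the assumptions of their Theorem 8, with $\|D^{-1}\|\rho\asymp n_a\log n$, for which $n^{-1}(\|\etaew-\eta\|^2-\|\etaor-\eta\|^2)\conp1/6$.
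\end{itemize}
\end{proposition}

Thus the thresholds in (B1) and (C1) are sharp up to a logarithm. The matrix $Z$ in these examples is not an indicator matrix, and the theorems of LR do not require it to be one.

The proof of Lemma \ref{lemmaresidual} uses $\alpha$ only in an inequality that holds for each realization of the data. Lemma \ref{lemmaresidual} and its consequences therefore hold for a data-dependent temperature, with $\E\alpha$ in place of $\alpha$ in $R$ and $\rho$. When $\E\|Y\|^2=\bigO(n)$, this covers the choice $\alpha=4\|Y\|^2/n$ that LR use in their computations.

\section{Proofs}\label{sectionproofs}

Throughout, $g,g_1,g_2,\dots$ denote independent standard normal variables.

\subsection{Proofs for Section \ref{sectiontest}}\label{sectionproofstest}

\begin{proof}[Proof of Theorem \ref{theoremnull}]
Assume at first only (A1) and (A2). Lemma \ref{lemmaresidual} applies to $QY=QX\beta+Q\Delta+Q\xi$ with $R=\bigO(\rho)$, since $\|Q\Delta\|\le\|\Delta\|$. Taking for $H$ the projections onto the two blocks of coordinates gives
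\begin{align}\label{blocks}
\|A\hat\xi_Q\|^2=\|A\xi\|^2+\Op(\rho),\qquad \|B\hat\xi_Q\|^2=\|B\xi\|^2+\Op(\rho).
\end{align}
Now $\|A\xi\|^2/n_a=\Op(1)$, and $\|B\xi\|^2/n_b\conp\sigma_\epsilon^2$ because (A2) forces $n_b\to\infty$. Hence
\begin{align}\label{ratio}
\few=F^\ast+\Op\big(\rho/(n_a\wedge n_b)\big).
\end{align}
If $\Psi=0$, then (A1) holds trivially and $F^\ast\sim F_{n_a,n_b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorempower}]
By \eqref{ratio} and (A2$^\ast$), $\few=F^\ast+\op(\tau)$. Diagonalize the covariance of $A\xi$ to write $\|A\xi\|^2=\sigma_\epsilon^2\sum_{j\le n_a}\theta_jg_j^2$. Every $\theta_j$ equals $1$ under $H_0$ and is at least $1+\kappa\tau$ under $H_1$. Put $U\defined\sum_jg_j^2/n_a$, $U'\defined\|B\xi\|^2/(\sigma_\epsilon^2n_b)$, and $F\defined U/U'\sim F_{n_a,n_b}$. The variables $U$ and $U'$ are independent, so the central limit theorem gives
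\begin{align*}
\frac{F-1}{\tau}=\frac{U-U'}{\tau U'}\cond\N(0,1),\qquad\text{and therefore}\qquad\frac{F_{n_a,n_b,\delta}-1}{\tau}\to z_\delta .
\end{align*}
Under $H_0$ we have $F^\ast=F$, so the rejection probability tends to $\delta$. Under $H_1$ we have $F^\ast\ge(1+\kappa\tau)F$, so
\begin{align*}
\frac{\few-1}{\tau}\ge\frac{F-1}{\tau}+\kappa+\op(1).
\end{align*}
Convergence of distribution functions to $\Phi$ is uniform, so the acceptance probability is at most $\Phi(z_\delta-\kappa)+o(1)$. Finally, $\limsup\Phi(z_\delta-\kappa)<1-\delta$ because $\liminf\kappa>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmaresidual}]
By scaling, assume $\|H\|\le1$. Put
\begin{align*}
e_m\defined P_mY-\mu,\qquad e\defined\sum_mw_me_m=\hat\mu-\mu,\qquad T\defined\sum_mw_m\|e_m\|^2 .
\end{align*}
Then $\|e\|^2\le T\le\|\mu\|^2+\|\xi\|^2$, by convexity and by Pythagoras' theorem. In particular $\E T<\infty$.

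\emph{The cross term.} Let $\Pi_m$ project onto the span of $\mu$ and the columns $X_m$. This space is nonrandom, has dimension at most $u+1$, and contains $e_m$. With $G\defined\max_m\|\Pi_mH\xi\|^2$,
\begin{align}\label{young}
2|\xi^\T He_m|=2|(\Pi_mH\xi)^\T e_m|\le\tfrac12\|e_m\|^2+2G .
\end{align}
The covariance of $\Pi_mH\xi$ has rank at most $u+1$ and norm at most $\lambda$. Since $\E\exp(g^2/4)=\sqrt2$, Jensen's inequality gives
\begin{align*}
\exp\Big(\frac{\E G}{4\lambda}\Big)\le\sum_m\E\exp\Big(\frac{\|\Pi_mH\xi\|^2}{4\lambda}\Big)\le|\M|\,2^{(u+1)/2}\le\exp(L).
\end{align*}
Averaging \eqref{young} with the weights $w_m$ and taking expectations, we get
\begin{align}\label{cross}
2\,\E|\xi^\T He|\le\tfrac12\E T+8\lambda L .
\end{align}

\emph{The weights.} Let $q_m\defined\|Y-P_mY\|^2=\|\xi-e_m\|^2$. By Jensen's inequality again,
\begin{align*}
\sum_mw_mq_m\le\alpha\log\sum_mw_m\exp(q_m/\alpha)=\alpha\log\frac{|\M|}{\sum_m\exp(-q_m/\alpha)}\le\min_mq_m+\alpha L .
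\end{align*}
Some model contains the support of $\beta$, so $\min_mq_m\le\|\xi+\Delta\|^2$. Expanding the squares gives
\begin{align*}
T\le2\xi^\T e+2\xi^\T\Delta+\|\Delta\|^2+\alpha L .
\end{align*}
Take expectations and use \eqref{cross} with $H=I$. This yields $\E T\le2\|\Delta\|^2+(2\alpha+16\lambda)L\le R$, which proves the risk bound. Since $Y-\hat\mu=\xi-e$, the left side of \eqref{quadratic} equals
\[
\E\,|e^\T He-2\xi^\T He|\le\tfrac32\E T+8\lambda L\le R .\qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{sectionci}}

\begin{proof}[Proof of Theorem \ref{theoremci}]
Apply Lemma \ref{lemmaresidual} to $QY$ with $H=\diag(VD^{-1}V^\T,0)$, and use \eqref{blocks}. Since $t\asymp n_b\asymp n$, replacing $\hat\xi_Q$ by $\xi$ in \eqref{variances} changes $\snuQ$ by $\Op((\|D^{-1}\|+1)\rho/n)=\op(n^{-1/2})$. Thus
\begin{align*}
\sqrt n\,\big(\snuQ-\hat d\sigma_\nu^2\big)=\sum_{j=1}^{n_a+n_b}c_j(g_j^2-1)+\op(1),
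\end{align*}
where $c_j=\sqrt n\,a_j/t$ for $j\le n_a$ and $c_j=-\sqrt n\,\sigma_\epsilon^2/n_b$ otherwise. By (B2), the variance $2\sum_jc_j^2$ tends to $\sigma_a^2+\sigma_b^2$. By (B1), $\max_j|c_j|=\bigO((\|D^{-1}\|+1)/\sqrt n)\to0$. Hence $\sum_j|c_j|^3\to0$, and Lyapunov's central limit theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propscale}]
By \eqref{blocks}, $\sepQ\conp\sigma_\epsilon^2$, which settles the second term. For the first, Theorem \ref{theoremci} and the bounds $1/d_j\le a_j/\sigma_\epsilon^2$ and $\|a\|=\bigO(\sqrt n)$ give
\begin{align*}
\|\hat a-a\|\le\sqrt{n_a}\,\big|\snuQ/\hat d-\sigma_\nu^2\big|+\|a\|\,\big|\sepQ/\sigma_\epsilon^2-1\big|=\op(\sqrt n).
\end{align*}
As $t\asymp n$, we get $2n\|\hat a\|^2/t^2\conp\sigma_a^2$. Coverage follows from Slutsky's theorem.
\end{proof}

\subsection{Proofs for Section \ref{sectioneb}}

\begin{proof}[Proof of Theorem \ref{theoremeb}]
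By (C3), Lemma \ref{lemmaresidual} applies to $Y$ with $R=\bigO(\rho)$. Its risk bound gives $\|\hat\mu-\mu\|=\op(\sqrt n)$. The choices $H=B^\T B$ and $H=A^\T VD^{-1}V^\T A$, with (C1) and (C2), give
\begin{align*}
\hat\sigma_\epsilon^2=\|B\epsilon\|^2/n_b+\op(1)\conp\sigma_\epsilon^2,\qquad
\hat\sigma_\nu^2+\hat\sigma_\epsilon^2=\sum_{j\le n_a}\frac{a_j}{t}\,g_j^2+\op(1).
\end{align*}
The last sum has mean $\hat d\sigma_\nu^2+\sigma_\epsilon^2$. Its variance is at most $2(\hat d\sigma_\nu^2+\sigma_\epsilon^2)\max_ja_j/t$, which tends to zero by (C1) and (C2). Hence $\hat\sigma_\nu^2/\hat d\conp\sigma_\nu^2$. The same argument with $(C,\Gamma,\Lambda)$ gives $\hat\sigma_\gamma^2/\hat\lambda\conp\sigma_\gamma^2$.

By (C3), $ZZ^\T$ and $WW^\T$ have bounded norm, so $\|\hat\Sigma-\Sigma\|\conp0$. Since $\lambda_{\min}(\Sigma)\ge\sigma_\epsilon^2$, with probability tending to one $\hat\Sigma$ is invertible and $\|\hat\Sigma^{-1}\|\le2/\sigma_\epsilon^2$. The identity $\hat\Sigma^{-1}-\Sigma^{-1}=\hat\Sigma^{-1}(\Sigma-\hat\Sigma)\Sigma^{-1}$ then gives $\|\hat K-K\|\conp0$. Also $\|K\|=\bigO(1)$ and $\|\xi\|=\Op(\sqrt n)$. Therefore
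\begin{align*}
\etaew-\etaor=(I_n-\hat K)(\hat\mu-\mu)+(\hat K-K)\xi
\end{align*}
has norm $\op(\sqrt n)$, while $\etaor-\eta=K\xi-Z\nu$ has norm $\Op(\sqrt n)$. Expand $\|\etaew-\eta\|^2$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proofs for Section \ref{sectiondiscussion}}

\begin{proof}[Proof of Proposition \ref{propcounter}]
Let $n=3k$, $p=2n$, and $\mu=0$, and let all three variances equal one. Let $A,B,C$ select the three consecutive blocks of $k$ coordinates. Take $d_j=1/u$ for $j\le u$ and $d_j=1$ for $u<j\le k$, and put $Z=A^\T D^{1/2}$ and $W=C^\T$. Then $\|\Sigma\|=2$, $\Lambda=I_k$, $\|D^{-1}\|=u$, $t=k-u+u^2$, and $\rho\asymp u\log n$.

Let column $j$ of $X$ be the unit vector proportional to $(1,j,\dots,j^{u-1},0,\dots,0)^\T$. By the Vandermonde determinant, any $u$ columns span the first $u$ coordinates. So, whatever the weights, $X\bew$ and $X\bewQ$ both agree with $Y$ in those coordinates and vanish elsewhere. With independent chi-square variables,
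\begin{align}\label{example}
\snuQ=\hat\sigma_\nu^2=\frac{2\chi^2_{k-u}}{t}-\frac{\chi^2_k}{k},\qquad \E\snuQ-\hat d=-\frac{u^2+u}{t}.
\end{align}

(i) Take $u=\lfloor n^{1/4}\rfloor$. Then $t\sim k$, $\bar d=1$, and $\rho=o(\sqrt n)$. Each of the vectors $(1+1/d_j)_j$ and $(1+d_j)_j$ has squared norm asymptotic to $4k$ and largest entry $o(\sqrt n)$. So the assumptions of LR hold, whether read with $1/d_j$ or with $d_j$. By \eqref{example}, $\sqrt n(\snuQ-\hat d)$ is asymptotically normal with mean $-3$ and variance $\lim n\{8(k-u)/t^2+2/k\}=30$. Moreover, $\sqrt n(\hat d-\bar d)=-\sqrt n(u^2-u)/t\to-3$.

(ii) Take $u=\lfloor\sqrt k\rfloor$. Then $t\sim2k$, $\hat d\to1/2$, $\tr(D^{-2})=\bigO(k^{3/2})=o(t^2)$, and $\rho=o(k)$, so the assumptions of LR hold. By \eqref{example}, $\hat\sigma_\nu^2\conp0$, while $\hat\sigma_\epsilon^2$ and $\hat\sigma_\gamma^2$ tend to one in probability. Hence $\|\hat K\|\conp0$. As $\|\hat\mu\|^2=\Op(u)$, we get $\|\etaew\|=\op(\sqrt n)$, and so
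\begin{align*}
\|\etaew-\eta\|^2/n=\nu^\T D\nu/n+\op(1)\conp1/3 .
\end{align*}
The first $k$ coordinates of $\etaor-\eta$ are independent $\N(0,d_j/(1+d_j))$ variables, and the others vanish. Thus $\|\etaor-\eta\|^2/n\conp1/6$.
\end{proof}

\end{document}
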